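\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\pw}{{\rm pw}}
\newcommand{\reach}{\rightsquigarrow}

\begin{document}
\title{Short Proofs on the Pathwidth of\\ Almost Semicomplete Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A digraph is {\em $h$-semicomplete} if every vertex is joined, in at least
one direction, to all but at most $h$ of the other vertices.
We give short, self-contained proofs of the two main theorems of
Kitsunai, Kobayashi, and Tamaki on these digraphs.
(1) A path-decomposition of width at most $k$ of an $n$-vertex
$h$-semicomplete digraph can be found, or shown not to exist, in
$(h+2k+1)^{2k}n^{O(1)}$ time.
(2) If the pathwidth of an $h$-semicomplete digraph is at least $f(h,k)$,
then some semicomplete subgraph has pathwidth at least $k$.

The proof of (1) needs no separation chains. The proof of (2) is a greedy
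construction with no tangles and no random sampling. It gives
$f(h,k)=(h+1)(60k+32)$, which improves the original bound.
\end{abstract}

\section{Introduction}
Two distinct vertices of a digraph are {\em adjacent} if an edge joins them
in at least one direction, and {\em non-neighbors} otherwise.
A digraph is {\em semicomplete} if its vertices are pairwise adjacent.
It is a {\em tournament} if, moreover, no pair is joined in both directions.
Pathwidth is a central tool for these digraphs. Fradkin and Seymour
\cite{FS13} used it to test topological containment in polynomial time, and
Kim and Seymour \cite{KS15} used it to prove a well-quasi-ordering theorem.
Pilipczuk \cite{Pil13} showed how to compute it on semicomplete digraphs in
$k^{O(k)}n^2$ time, where $k$ is the pathwidth.

A {\em path-decomposition} of a digraph $G$ is a sequence
$(X_1,\ldots,X_r)$ of subsets of $V(G)$, its {\em bags}, with two properties:
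\begin{enumerate}
\item the bags containing any given vertex form a non-empty interval of the
sequence, and
\item for every edge $(u,v)$ there are indices $i\ge j$ with $u\in X_i$ and
$v\in X_j$.
\end{enumerate}
Its {\em width} is $\max_i|X_i|-1$. The {\em pathwidth} $\pw(G)$ is the least
width of a path-decomposition of $G$.

Kitsunai, Kobayashi, and Tamaki \cite{KKT15} extended this theory to
{\em $h$-semicomplete} digraphs, in which no vertex has more than $h$
non-neighbors. We reprove both of their main theorems.

\begin{theorem}\label{thm:alg}
Given an $h$-semicomplete digraph $G$ with $n$ vertices and an integer
$k\ge1$, one can decide in $(h+2k+1)^{2k}n^{O(1)}$ time whether $\pw(G)\le k$
and, if so, output a path-decomposition of width at most $k$.
\end{theorem}

\begin{theorem}\label{thm:comb}
For integers $h\ge0$ and $k\ge1$, let $f(h,k)=(h+1)(60k+32)$.
If $G$ is $h$-semicomplete and $\pw(G)\ge f(h,k)$, then $G$ contains a
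semicomplete subgraph $H$ with $\pw(H)\ge k$.
\end{theorem}

In \cite{KKT15}, Theorem~\ref{thm:comb} asserts only that some function $f$
exists. The proof there gives $128(h+1)\max\{k,k_h\}$ for a large threshold
$k_h$ depending on $h$, and our bound is smaller for all $h$ and $k$.

The two theorems yield the same application as in \cite{KKT15}.
Fix $h$ and a digraph $H$. Fradkin and Seymour \cite{FS13} proved that, for
some $k_H\ge1$, every semicomplete digraph of pathwidth at least $k_H$ contains a
subdivision of $H$. They also showed that such a subdivision can be tested for
in polynomial time in any digraph given with a path-decomposition of bounded
width. Running the algorithm of Theorem~\ref{thm:alg} with $k=f(h,k_H)$
therefore gives the following.

\begin{theorem}
For every fixed $h$ and $H$, there is a polynomial-time algorithm that tests
whether an $h$-semicomplete digraph contains a subdivision of $H$.
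\end{theorem}

\subsubsection{Techniques}
As in \cite{KKT15}, the algorithm follows the scheme of Nagamochi
\cite{Naga12}. To grow a vertex set $S$ into a set $T$ while keeping few
out-neighbors, we split the problem at a minimum cut if possible, and branch
at both ends otherwise. The difficulty is that there may be too many
candidates for the last vertex added. The solution in \cite{KKT15} is to recast
the problem in terms of separation chains, normalize these chains, and analyze
the recursion with a new size measure.

We keep ordinary vertex sets and change the question asked at the end $T$.
We guess a vertex $w$ that is among the last to enter the closed
out-neighborhood of the growing set, and we delete $w$ and all its in-neighbors
from $T$ at once. The degree count used in \cite{KKT15} shows that there are at
most $h+2k+1$ candidates for $w$. The size of an instance is then simply
$|T\setminus S|$.

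For Theorem~\ref{thm:comb}, the original proof starts from Pilipczuk's theorem
on degree tangles and matching tangles \cite{Pil13}. It converts these into three
kinds of tame obstacles and shows that each kind survives in a random
semicomplete subgraph. This requires a sampling theorem, proved with regular
completions of graphs and martingales. We neither use nor reprove that theorem.

Instead we build one obstacle greedily: a set $A$ with all edges to a set $B$,
together with disjoint paths from $B$ back to $A$. In a degree ordering, large
pathwidth gives a large matching of long forward edges. Part of this matching
spans a semicomplete subgraph, which either has large pathwidth already or
contains the sets $A$ and $B$. As $B$ lies far to the right of $A$, the return
paths can be chosen of length at most three. Each path adds at most two
vertices and so excludes at most $2h$ non-neighbors from later use.

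The ingredients have precedents. The obstacle is a relaxation of the
$k$-triple of \cite{FS13}. Degree orderings, and matchings across their cuts,
were used for pathwidth by Pilipczuk \cite{Pil13}.
Lemma~\ref{lem:matching} is a directed form of the bound of pathwidth by twice
the matching width (see Razgon \cite{Raz15}), here with a greedy proof.
The count in Lemma~\ref{lem:return} adapts Pilipczuk's argument that degree
tangles contain short jungles \cite{Pil13}. Benford and Montgomery \cite{BM22}
proved a similar connecting lemma for median orders of tournaments.
Our proofs of Theorems~\ref{thm:alg} and~\ref{thm:comb} assume none of these
results. The only outside tool is a polynomial-time minimum cut algorithm.

Section~\ref{sec:prelim} fixes notation and recalls two basic facts.
Theorem~\ref{thm:alg} is proved in Section~\ref{sec:alg} and
Theorem~\ref{thm:comb} in Section~\ref{sec:comb}.

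\section{Notation and basic facts}\label{sec:prelim}
Digraphs are finite and non-empty and have no loops or parallel edges, but two
opposite edges are allowed. An edge $(u,v)$ has {\em tail} $u$ and
{\em head} $v$. Paths are directed. A {\em matching} is a set of
vertex-disjoint edges. A {\em clique} is a set of pairwise adjacent vertices,
that is, a set inducing a semicomplete subgraph.

We write $N^+(v)$ and $N^-(v)$ for the sets of out-neighbors and in-neighbors
of $v$, and $d^+(v)$ and $d^-(v)$ for their sizes. Let
$N^\pm[v]=N^\pm(v)\cup\{v\}$. For a vertex set $U$, let
\[
N^+[U]=\bigcup_{v\in U}N^+[v],\qquad N^+(U)=N^+[U]\setminus U,\qquad
d^+(U)=|N^+(U)|.
\]
A subscript names the digraph when necessary. The {\em width} of an ordering
of $V(G)$ is the maximum of $d^+(S)$ over its prefixes $S$. The following
characterization is well known \cite{YC08}.

\begin{proposition}\label{prop:order}
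The least width of an ordering of $V(G)$ is $\pw(G)$. An ordering can be
turned into a path-decomposition of the same width in polynomial time.
\end{proposition}
\begin{proof}
Given an ordering $v_1,\ldots,v_n$, let $S_i=\{v_1,\ldots,v_i\}$ and
$X_i=\{v_i\}\cup N^+(S_i)$. Then $v_j\in X_i$ exactly when $i\le j$ and
$v_j\in N^+[S_i]$, and these indices $i$ form an interval. For an edge
$(v_i,v_j)$ we have $v_i\in X_i$ and $v_j\in X_{\min\{i,j\}}$. So the sets $X_i$
form a path-decomposition of the same width.

Conversely, given a path-decomposition, sort the vertices by the index of their
last bag. Let $S$ be a prefix ending in $v$, and let $X_p$ be the last bag
containing $v$. A vertex of $N^+(S)$ lies in a bag of index at least $p$, as it
comes after $v$. It also lies in a bag of index at most $p$, as it has an
in-neighbor in $S$. Thus $N^+(S)\subseteq X_p\setminus\{v\}$.
\qed
\end{proof}

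\begin{proposition}\label{prop:count}
Let $U$ be a vertex set of an $h$-semicomplete digraph and let $d\ge0$.
If every vertex of $U$ has at most $d$ out-neighbors in $U$, then
$|U|\le h+2d+1$. The same holds for in-neighbors.
\end{proposition}
\begin{proof}
The number of edges inside $U$ is at least $|U|(|U|-1-h)/2$ and at most $d|U|$.
\qed
\end{proof}

\section{Algorithm}\label{sec:alg}
Fix an $h$-semicomplete digraph $G$ and an integer $k\ge1$. Write $V=V(G)$,
$n=|V|$, and $\beta=h+2k+1$.

Call $X\subseteq V$ {\em feasible} if $d^+(X)\le k$. A {\em chain} from $S$ to
$T$ is a sequence $S=X_0\subset X_1\subset\cdots\subset X_r=T$ of feasible
sets, with $r\ge0$, in which each step adds one vertex. We write $S\reach T$ if
such a chain exists. This relation is transitive. By
Proposition~\ref{prop:order}, our task is to find a chain from $\emptyset$ to
$V$ or to report that there is none.

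An {\em instance} is a pair $(S,T)$ of feasible sets with $S\subseteq T$. Let
\[
[S,T]=\{X\mid S\subseteq X\subseteq T\},\qquad
\gamma(S,T)=\min_{X\in[S,T]}d^+(X).
\]
Note that $0\le\gamma(S,T)\le k$ for every instance. We begin with the base
case of the recursion.

\begin{lemma}\label{lem:base}
Let $(S,T)$ be an instance with $|N^+[T]\setminus S|\le k+1$. Then adding the
vertices of $T\setminus S$ in any order gives a chain from $S$ to $T$.
\end{lemma}
\begin{proof}
If $S\subsetneq X\subseteq T$, then $N^+(X)$ is contained in
$N^+[T]\setminus X$, which is a proper subset of $N^+[T]\setminus S$.
\qed
\end{proof}

The splitting step is Nagamochi's uncrossing argument \cite{Naga12}.

\begin{lemma}\label{lem:split}
Let $(S,T)$ be an instance and let $M\in[S,T]$ satisfy $d^+(M)=\gamma(S,T)$.
Then $S\reach T$ if and only if $S\reach M$ and $M\reach T$.
\end{lemma}
\begin{proof}
Let $X\in[S,T]$. We have $N^+[X\cup M]=N^+[X]\cup N^+[M]$ and
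$N^+[X\cap M]\subseteq N^+[X]\cap N^+[M]$. Since $d^+(U)=|N^+[U]|-|U|$ for
every $U$, it follows that
\[
d^+(X\cap M)+d^+(X\cup M)\le d^+(X)+d^+(M).
\]
Each term on the left is at least $d^+(M)$, and hence each is at most $d^+(X)$.
So if $(X_i)$ is a chain from $S$ to $T$, then $(X_i\cap M)$ and $(X_i\cup M)$,
with repetitions removed, are chains from $S$ to $M$ and from $M$ to $T$.
The converse is transitivity.
\qed
\end{proof}

We turn to the branching step. For an instance $(S,T)$ and a vertex $w$, let
\[
T_w=T\setminus N^-[w].
\]
Thus a set $X\subseteq T$ is contained in $T_w$ exactly when $w\notin N^+[X]$.
The candidates at the two ends are
\begin{align*}
P&=\{v\in T\setminus S \;:\; d^+(S\cup\{v\})\le k\},\\
W&=\{w\in N^+[T] \;:\; |N^+[T]\setminus T_w|\le k+1\}.
\end{align*}

\begin{lemma}\label{lem:branch}
For every instance $(S,T)$ the following hold.
\begin{enumerate}
\item $|P|\le\beta$ and $|W|\le\beta$.
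\item If $w\in W$, then $T_w$ is a feasible proper subset of $T$ and
$T_w\reach T$.
\item If $|N^+[T]\setminus S|>k+1$ and $S\reach T$, then
$S\cup\{v\}\reach T_w$ for some $v\in P$ and $w\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The out-neighbors in $P$ of a vertex $v\in P$ lie in $N^+(S\cup\{v\})$, so
there are at most $k$ of them. A vertex $w\in W$ and its in-neighbors in $W$
all lie in $N^+[T]\setminus T_w$, so $w$ has at most $k$ in-neighbors in $W$.
Apply Proposition~\ref{prop:count} to $P$ and to $W$.

(2) As $w\in N^+[T]$ and $w\notin N^+[T_w]$, we have $T_w\ne T$. The set
$N^+[T]\setminus T_w$ contains both $N^+(T_w)$ and the further vertex $w$, so
$d^+(T_w)\le k$. Lemma~\ref{lem:base} now gives $T_w\reach T$.

(3) Let $X_0,\ldots,X_r$ be a chain from $S$ to $T$. Since $T$ is feasible, the
hypothesis forces $S\ne T$, so $X_1=S\cup\{v\}$ for some $v\in P$. For
$0\le j<r$ we have
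\begin{equation}\label{eq:step}
|N^+[X_{j+1}]\setminus X_j|=d^+(X_{j+1})+1\le k+1.
\end{equation}
The case $j=0$ shows that $N^+[X_1]\ne N^+[T]$. Let $i$ be the largest index
with $N^+[X_i]\ne N^+[T]$, so that $1\le i<r$, and choose
$w\in N^+[T]\setminus N^+[X_i]$. Then $X_i\subseteq T_w\subseteq T$.

Since $N^+[X_{i+1}]=N^+[T]$, (\ref{eq:step}) gives
$|N^+[T]\setminus X_i|\le k+1$. This set contains $N^+[T]\setminus T_w$, so
$w\in W$. It also contains $N^+[T_w]\setminus X_i$, so $X_i\reach T_w$ by (2)
and Lemma~\ref{lem:base}. Hence $S\cup\{v\}\reach X_i\reach T_w$.
\qed
\end{proof}

On an instance $(S,T)$, the algorithm performs the first applicable step below.
\begin{description}
\item[Base.] If $|N^+[T]\setminus S|\le k+1$, return a chain given by
Lemma~\ref{lem:base}.
\item[Split.] If some $M$ with $S\subsetneq M\subsetneq T$ has
$d^+(M)=\gamma(S,T)$, choose one such $M$ and solve $(S,M)$ and $(M,T)$.
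Concatenate the chains if both calls succeed, and fail otherwise.
\item[Branch.] Solve $(S\cup\{v\},T_w)$ for all $v\in P$ and $w\in W$ with
$S\cup\{v\}\subseteq T_w$. If some call succeeds, prepend $S$ to its chain and
continue from $T_w$ to $T$ by Lemma~\ref{lem:base}. Otherwise fail.
\end{description}
Each recursive call is made on an instance with smaller $|T\setminus S|$. By
induction, Lemmas~\ref{lem:base}--\ref{lem:branch} show that the algorithm
finds a chain exactly when one exists. It remains to bound the running time.

\begin{lemma}\label{lem:leaves}
The recursion tree of an instance $(S,T)$ has at most
$\max\{1,|T\setminus S|\}\cdot\beta^{2(k-\gamma(S,T))}$ leaves.
\end{lemma}
\begin{proof}
We use induction on $|T\setminus S|$. The bound is at least $1$, which covers
the case of no recursive calls. A split divides $T\setminus S$ into two
non-empty parts and does not decrease $\gamma$, so the bounds for the two calls
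sum to at most the claimed bound.

A branching makes at most $\beta^2$ calls. Every set in $[S\cup\{v\},T_w]$ lies
strictly between $S$ and $T$. As no split was possible, this gives
$\gamma(S\cup\{v\},T_w)\ge\gamma(S,T)+1$. Each call therefore contributes at
most a $\beta^{-2}$ fraction of the claimed bound.
\qed
\end{proof}

The recursion has depth at most $n$, so solving $(\emptyset,V)$ takes at most
$(n+1)n\beta^{2k}$ calls. Within a call, only the search for $M$ needs comment.
It suffices to minimize $d^+$ over $[S,T]$ and over
$[S\cup\{u\},T\setminus\{u'\}]$ for all distinct $u,u'\in T\setminus S$.

Minimizing $d^+$ over an interval $[S',T']$ is the minimum vertex cut problem of
finding a smallest set $Z\subseteq V\setminus S'$ that meets every path from
$S'$ to $V\setminus T'$. Indeed, $N^+(X)$ is such a set for every
$X\in[S',T']$. Conversely, given $Z$, the set $X$ of vertices reachable from
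$S'$ in $G-Z$ lies in $[S',T']$ and has $N^+(X)\subseteq Z$. Each call thus
takes $n^{O(1)}$ time apart from its recursive calls, and
Theorem~\ref{thm:alg} follows.

\section{Building an obstacle greedily: proof of Theorem~\ref{thm:comb}}
\label{sec:comb}
We first describe the obstacle.

\begin{lemma}\label{lem:obstacle}
Let $A$ and $B$ be disjoint sets of $k+1$ vertices each in a digraph $H$.
Suppose that $(a,b)$ is an edge for all $a\in A$ and $b\in B$, and that $H$ has
$k+1$ vertex-disjoint paths from $B$ to $A$. Then $\pw(H)\ge k$.
\end{lemma}
\begin{proof}
In any ordering of $V(H)$, let $S$ be the shortest prefix that meets $A$. Then
$B\subseteq N^+[S]$, and $k$ of the paths end outside $S$. On each of these, the
first vertex outside $S$ belongs to $N^+(S)$. So $d^+(S)\ge k$, and
Proposition~\ref{prop:order} applies.
\qed
\end{proof}

The sets $A$ and $B$ will come from a matching, by the next two lemmas.

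\begin{lemma}\label{lem:matching}
Let $G$ be a digraph with $\pw(G)\ge2m$, where $m\ge1$ is an integer. Every
ordering of $V(G)$ has a prefix $S$ with a matching of $m$ edges from $S$ to
$V(G)\setminus S$.
\end{lemma}
\begin{proof}
Name the vertices $1,\ldots,n$ in the given order. Scan the edges $(u,v)$ with
$u<v$ in non-increasing order of $v-u$. Keep an edge unless an edge already
kept has the same tail or the same head. Let $X_i$ consist of $i$ and the ends
of all kept edges $(u,v)$ with $u\le i\le v$.

We claim that $(X_1,\ldots,X_n)$ is a path-decomposition. The indices of the
bags containing a vertex $x$ form a union of intervals that all contain $x$, and
hence an interval. An edge $(u,v)$ with $u>v$ has $u\in X_u$ and $v\in X_v$.
For an edge $(u,v)$ with $u<v$, we have kept either an edge $(u,v')$ with
$v'\ge v$ or an edge $(u',v)$ with $u'\le u$. In the first case $u,v\in X_v$,
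and in the second $u,v\in X_u$. This proves the claim.

Hence $|X_i|\ge2m+1$ for some $i$. At most one kept edge has head $i$. Apart
from $i$ and the tail of that edge, every vertex of $X_i$ is an end of a kept
edge $(u,v)$ with $u\le i<v$. These edges form a matching and cover at least
$2m-1$ vertices, so there are at least $m$ of them.
\qed
\end{proof}

\begin{lemma}\label{lem:complete}
Let $H$ be a semicomplete digraph with $\pw(H)<k$ and with a matching of $3k+1$
edges. Then there are a set $A$ of $k+1$ tails and a set $B$ of $k+1$ heads of
the matching such that $(a,b)$ is an edge for all $a\in A$ and $b\in B$.
\end{lemma}
\begin{proof}
Take an ordering of $V(H)$ of width at most $k-1$. Let $S$ be the shortest
prefix containing $k+1$ heads, and let $B$ consist of these heads. The other
$2k$ edges of the matching have their heads outside $S$, and at least $k+1$ of
them have no end in $N^+(S)$. Such an edge has its head outside $N^+[S]$, so its
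tail is not in $S$, and hence not in $N^+[S]$. As $H$ is semicomplete, this tail
has an edge to every vertex of $S$. Let $A$ consist of $k+1$ such tails.
\qed
\end{proof}

From now on, $G$ is an $h$-semicomplete digraph on $n$ vertices. Choose a
tournament $D$ on $V(G)$ by giving each pair adjacent in $G$ the direction of an
edge of $G$, and directing the other pairs arbitrarily. An edge of $D$ whose
ends are adjacent in $G$ is then an edge of $G$. A {\em degree ordering} lists
the vertices by non-decreasing $d_D^+$, or equivalently by non-increasing
$d_D^-$. Fix one. The following lemma supplies the return paths.

\begin{lemma}\label{lem:return}
Let $Q$ be a clique of $G$ and let $a,b\in Q$. Suppose that $a$ precedes $b$ in
the degree ordering, with at least $(h+1)(6|Q|+4)$ vertices between them. Then
$G$ has a path from $b$ to $a$ with one or two inner vertices, such that these
lie outside $Q$ and form a clique together with $Q$.
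\end{lemma}
\begin{proof}
Let $F$ consist of the vertices of $Q$ and all their non-neighbors in $G$, and
let $q=(h+1)|Q|\ge|F|$. Put
\[
X=N_D^+(b)\setminus F,\qquad Y=N_D^-(a)\setminus F.
\]
The vertices of $X\cup Y$ are adjacent in $G$ to all of $Q$. In particular,
$(b,x)$ and $(y,a)$ are edges of $G$ for all $x\in X$ and $y\in Y$. So we are
done if $X$ meets $Y$ or if $G$ has an edge from $X$ to $Y$.

Suppose that neither happens. Then every edge of $D$ from $X$ to $Y$ joins two
non-neighbors of $G$. We count the vertices between $a$ and $b$ in three
groups, using
\[
d_D^+(b)\le|X|+q,\qquad d_D^-(a)\le|Y|+q.
\]

First, $d_D^+(b)+d_D^-(a)\ge d_D^+(a)+d_D^-(a)=n-1$. As $X$ and $Y$ are
disjoint, at most $2q+1$ vertices lie outside $X\cup Y$.

Second, let $y\in Y$ lie between $a$ and $b$. Then
$d_D^+(y)\le d_D^+(b)\le|X|+q$. In $D$, the vertex $y$ has at least $|X|-h$
out-neighbors in $X$, and hence at most $q+h$ in $Y$. By
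Proposition~\ref{prop:count} for the $0$-semicomplete digraph $D$, there are at
most $2(q+h)+1$ such vertices $y$.

Third, let $x\in X$ lie between $a$ and $b$. Then
$d_D^-(x)\le d_D^-(a)\le|Y|+q$. In $D$, the vertex $x$ has at least $|Y|-h$
in-neighbors in $Y$, and hence at most $q+h$ in $X$. So there are at most
$2(q+h)+1$ such vertices $x$.

The total is at most $6q+4h+3<(h+1)(6|Q|+4)$, a contradiction.
\qed
\end{proof}

We can now prove Theorem~\ref{thm:comb}. Put
\[
L=(h+1)(24k+16),\qquad m=L+6k(h+1),
\]
so that $2m=f(h,k)$, and suppose that $\pw(G)\ge2m$.

By Lemma~\ref{lem:matching}, there is a matching of $m$ edges from some prefix
$S$ of the degree ordering to $V(G)\setminus S$. Discard the edges whose tails
are among the last $L$ vertices of $S$. At least $6k(h+1)$ edges remain. Every
remaining tail precedes every remaining head, with at least $L$ vertices between
them.

Repeatedly select a remaining edge, and remove it together with the at most
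$2h$ remaining edges that contain a non-neighbor of one of its ends. Since
$6k(h+1)>3k(2h+1)$, we can select $3k+1$ edges. Their ends form a clique. If
this clique induces a subgraph of pathwidth at least $k$, we are done.
Otherwise, Lemma~\ref{lem:complete} gives a set $A=\{a_0,\ldots,a_k\}$ of tails
and a set $B=\{b_0,\ldots,b_k\}$ of heads with all edges from $A$ to $B$.

Start with the clique $Q=A\cup B$. For $i=0,\ldots,k$ in turn, take a path from
$b_i$ to $a_i$ as in Lemma~\ref{lem:return} and add its inner vertices to $Q$.
The lemma applies each time: before each step $|Q|\le(2k+2)+2k=4k+2$, so
$(h+1)(6|Q|+4)\le L$. The resulting paths are vertex-disjoint and the final set
$Q$ is a clique. Thus $G[Q]$ is semicomplete, and $\pw(G[Q])\ge k$ by
Lemma~\ref{lem:obstacle}. This proves Theorem~\ref{thm:comb}.

\begin{remark}
For $k\ge2$, the bound $f(h,k)$ is optimal up to a constant factor. Take $k$
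disjoint sets of $h+1$ vertices, and join every two vertices from different sets
in both directions. This digraph is $h$-semicomplete. All its out-degrees equal
$(h+1)(k-1)$, so its pathwidth is at least this number by
Proposition~\ref{prop:order}. Its semicomplete subgraphs have at most $k$
vertices and hence pathwidth less than $k$.
\end{remark}

\end{document}
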